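\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\title{Series expansions and asymptotic normality of moment estimators for supOU and mixed moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results of Curato and Stelzer on the asymptotic normality of the sample moments of a mixed moving average (MMA) process, and of the GMM estimators of the supOU process and the supOU stochastic volatility model. Each moment function is an absolutely convergent series whose terms involve at most four independent pieces of the noise. Two such terms are correlated at no more than sixteen lags, and this yields the central limit theorem. For both estimators the argument needs only four moments and covers the whole short memory range. We also show that two lags identify the parameters of the stochastic volatility model.
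\end{abstract}

\section{Introduction}

A mixed moving average (MMA) process has the form $X_t=\int_S\int_\R f(A,t-s)\,\Lambda(dA,ds)$, where $f$ is deterministic and $\Lambda$ is a L\'evy basis. The best known example is the supOU process \cite{BN01},
\begin{equation}\label{supou}
X_t=\int_{\R^-}\int_{-\infty}^t e^{A(t-s)}\,\Lambda(dA,ds).
\end{equation}
If $-A$ is Gamma distributed with shape parameter $\alpha_\pi>1$, its autocovariance at lag $h$ is of order $h^{1-\alpha_\pi}$. It is therefore summable exactly when $\alpha_\pi>2$. Using a non-negative MMA process as the volatility of the log-price $\int_0^t\sqrt{X_s}\,dW_s$ gives the MMA stochastic volatility (SV) model.

Stelzer, Tosstorff and Wittlinger \cite{STW} introduced Generalized Method of Moments (GMM) estimators for the supOU process and the supOU SV model. Curato and Stelzer \cite{CS} proved central limit theorems for the sample moments of MMA processes and MMA SV models. From these they derived their main result, the asymptotic normality of the two estimators \cite[Theorems 6.2 and 6.4]{CS}. Their proof bounds the weak dependence coefficients of $X$ and transfers the bounds to lagged vectors, to returns and to polynomials. It then appeals to the ergodicity of $X$ and to the limit theory of \cite{DD,DR,DW}. Later work on random fields \cite{CSS} and graph supOU processes \cite{MV} builds on the same theory.

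The purpose of this paper is to reach these conclusions directly. We cut $\Lambda$ into independent strips, one for each sampling interval. An observation is then a sum of functions of one strip each, and a product of two observations is a sum of functions of two strips each. The SV model adds two Gaussian factors. However far apart its strips lie, a shifted term can overlap another term in only a bounded number of ways. Hence it is enough to add up the $L^2$ norms of the terms, which takes the single inequality \eqref{product}. The only limit theorem imported for the GMM estimators is the one for finitely dependent sequences.

The hypotheses also become weaker. We need four moments and $\alpha_\pi>2$. For the SV model, \cite{CS} requires $4+\delta$ moments and $\alpha_\pi>1+2(1+1/\delta)(1+3/\delta)$, and assumes identifiability. We prove identifiability, together with the rank condition implicit in the asymptotic covariance matrix.

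The closest earlier argument is that of Cohen and Lindner \cite{CL} for L\'evy-driven moving averages without mixing, which follows \cite[Chapter 7]{BD}. See also \cite{NP} for quadratic forms and \cite{V} for periodic trawl processes. Cohen and Lindner also approximate by finitely dependent sequences. They control the error through an exact formula for the joint fourth moments and a passage to the limit in the resulting asymptotic covariance. This allows them to treat some long memory kernels, which we do not. Our count replaces that computation, and so extends to the SV model, where joint eighth moments of the returns would enter. Separating diagonal from off-diagonal terms is a familiar device for linear and Volterra processes \cite{PS,BT}, and summing the influences of single innovations is the idea behind the conditions of \cite{W}.

Section \ref{s2} fixes the notation and Section \ref{s3} contains the counting argument. Sections \ref{s4} and \ref{s5} apply it to MMA processes and MMA SV models. Section \ref{s6} completes the proof for the GMM estimators. Section \ref{s7}, which is not needed for that proof, recovers the limit theorems of \cite{CS} for general kernels under their original hypotheses, and corrects one exponent in two corollaries.

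\section{L\'evy bases and their decomposition into strips}\label{s2}

Let $\Lambda$ be a homogeneous and factorisable $\R^d$-valued L\'evy basis on $S\times\R$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$ and underlying L\'evy process $L$. Put $\Pi=\pi\otimes\mathrm{Leb}$. Except in the first part of Proposition \ref{odd}, we assume that $\Sigma_L=\Sigma+\int xx'\,\nu(dx)$ is finite. We write $\|\cdot\|_p$ for the $L^p$ norm of a random vector and $\|\cdot\|$ for the Euclidean or operator norm.

Let $g:S\times\R\to M_{1\times d}(\R)$ be $\Lambda$-integrable. Then $I=\int g\,d\Lambda$ is infinitely divisible with Gaussian variance $\int g\Sigma g'\,d\Pi$, and its L\'evy measure is the image of $\Pi\otimes\nu$ under $(A,s,x)\mapsto g(A,s)x$; see \cite[Theorem 2.7]{RR}. Reading off its second and fourth cumulants gives
\begin{equation}\label{mom}
\Var I=\int g\Sigma_Lg'\,d\Pi,\qquad
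\E(I-\E I)^4=\iint (gx)^4\,\nu(dx)\,d\Pi+3(\Var I)^2,
\end{equation}
whenever the right-hand sides are finite.

Let $X$ be a real-valued MMA process with $\Lambda$-integrable kernel $f$, and fix a sampling step $\Delta>0$. For $j\in\Z$ put $E_j=S\times[j\Delta,(j+1)\Delta)$ and
\[
a_j=\Big(\int_{E_j}f\Sigma_Lf'\,d\Pi\Big)^{1/2},\qquad
b_j=\Big(\int_{E_j}\int (fx)^4\,\nu(dx)\,d\Pi\Big)^{1/2}.
\]
We use two conditions on the kernel:
\[
(\mathrm K_2):\ \sum_j a_j<\infty,\qquad\qquad (\mathrm K_4):\ \sum_j (a_j+b_j)<\infty .
\]

Let $\xi_i$ be the restriction of $\Lambda$ to the strip $S\times((i-1)\Delta,i\Delta]$, translated to $S\times(0,\Delta]$. The $\xi_i$, $i\in\Z$, are i.i.d. For $t,j\in\Z$, let $U_{t,j}$ be the integral of $f(A,t\Delta-s)$ over the strip with index $t-j$, minus its expectation. When $j=0$ we add the constant $\E X_0$. Then $U_{t,j}$ is a function of $\xi_{t-j}$, and this function does not depend on $t$. Under $(\mathrm K_2)$, formula \eqref{mom} gives
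\begin{equation}\label{expand}
X_{t\Delta}=\sum_j U_{t,j}\quad\text{in }L^2,\qquad \sum_j\|U_{0,j}\|_2<\infty,
\end{equation}
because $\|U_{0,j}\|_2=a_j$ for $j\ne0$. It also gives $\|U_{0,j}\|_4^2\le b_j+\sqrt3\,a_j^2$ for $j\neq0$. So under $(\mathrm K_4)$,
\begin{equation}\label{four}
\sum_j\|U_{0,j}\|_4^2<\infty .
\end{equation}

\begin{Lemma}\label{gamma}
Let $X$ be the supOU process \eqref{supou}, where $\pi$ is the law of $BR$ with $B<0$ and $R\sim\Gamma(\alpha_\pi,1)$. If $\int x^4\,\nu(dx)<\infty$ and $\alpha_\pi>2$, then $(\mathrm K_4)$ holds.
\end{Lemma}

\begin{proof}
For $j<0$ we have $a_j=b_j=0$. For $j\ge0$, both $a_j^2$ and $b_j^2$ are at most a constant times $\int e^{Aj\Delta}\,\pi(dA)=(1-Bj\Delta)^{-\alpha_\pi}$.
\end{proof}

\section{Series of stationary sequences}\label{s3}

Let $H=(H_t)_{t\in\Z}$ be a strictly stationary sequence of square integrable random vectors. We say that $H$ \emph{satisfies the CLT} if the series $\Xi_H=\sum_{l\in\Z}\Cov(H_0,H_l)$ converges absolutely and
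\[
S_N(H):=\frac1{\sqrt N}\sum_{t=1}^N(H_t-\E H_0)\xrightarrow{d}\mathcal N(0,\Xi_H).
\]
The limit may be degenerate. We use the classical fact that $H$ satisfies the CLT if it is finitely dependent, that is, if $(H_t)_{t\le0}$ and $(H_t)_{t>m}$ are independent for some $m$. This is \cite[Theorem 6.4.2]{BD} with the Cram\'er--Wold device, directions of zero variance being covered by Chebyshev's inequality.

The first lemma is the usual approximation argument, cf.\ \cite[Proposition 6.3.9]{BD}.

\begin{Lemma}\label{approx}
Let $Z^0,Z^1,\dots$ be jointly strictly stationary sequences with $\sum_n\|Z_0^n\|_2<\infty$, and put
\[
\rho(n,n')=\sum_{l\in\Z}\|\Cov(Z_0^n,Z_l^{n'})\|.
\]
If $\sum_{n,n'}\rho(n,n')<\infty$ and each $H^K=\sum_{n\le K}Z^n$ satisfies the CLT, then so does $H=\sum_nZ^n$.
\end{Lemma}

\begin{proof}
By bilinearity, $\Xi_H$ converges absolutely, $\Xi_{H^K}\to\Xi_H$, and
\[
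\sup_N\|S_N(H)-S_N(H^K)\|_2^2\le \dim(H)\sum_{n,n'>K}\rho(n,n')\longrightarrow0\qquad(K\to\infty).
\]
Compare the characteristic functions of $S_N(H)$ and $S_N(H^K)$, and let first $N$ and then $K$ tend to infinity.
\end{proof}

\begin{Definition}
Let $(\xi_i)_{i\in\Z}$ be i.i.d. A sequence $H$ is an \emph{$r$-series} if it is a countable sum
\[
H_t=\sum_nZ^n_t,\qquad Z_t^n=\varphi_n(\xi_{t+i}:i\in J_n),\qquad \sum_n\|Z_0^n\|_2<\infty,
\]
where each $\varphi_n$ is measurable and each $J_n\subset\Z$ has at most $r$ elements.
\end{Definition}

The diameters of the sets $J_n$ are unrestricted. A vector whose coordinates are $r$-series is itself an $r$-series.

\begin{Lemma}\label{count}
Every $r$-series satisfies the CLT.
\end{Lemma}

\begin{proof}
The variables $Z_0^n$ and $Z_l^{n'}$ are independent unless $l\in J_n-J_{n'}$. This set has at most $r^2$ elements, so $\rho(n,n')\le r^2\|Z_0^n\|_2\|Z_0^{n'}\|_2$. Finite sums of the $Z^n$ are finitely dependent, and Lemma \ref{approx} applies.
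\end{proof}

\section{Sample mean and autocovariances of an MMA process}\label{s4}

The following theorem applies to causal and non-causal kernels alike.

\begin{Theorem}\label{mma}
Under $(\mathrm K_2)$, the sequence $(X_{t\Delta})_{t\in\Z}$ satisfies the CLT. Under $(\mathrm K_4)$, for every $m\ge0$, so does
\begin{equation}\label{HX}
H_t=\big(X_{t\Delta},\,X_{t\Delta}^2,\,X_{t\Delta}X_{(t+1)\Delta},\dots,X_{t\Delta}X_{(t+m)\Delta}\big)'.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{expand}, $X_{t\Delta}$ is a $1$-series. Multiplying partial sums shows that $\sum_{|i|,|j|\le n}U_{t,i}U_{t+k,j}$ tends to $X_{t\Delta}X_{(t+k)\Delta}$ in $L^1$. The factors $U_{t,i}$ and $U_{t+k,j}$ are independent unless $j=i+k$. Hence, by \eqref{expand}, \eqref{four} and the Cauchy--Schwarz inequality,
\begin{equation}\label{product}
\sum_{i,j}\|U_{0,i}U_{k,j}\|_2\le\Big(\sum_i\|U_{0,i}\|_2\Big)^2+\sum_i\|U_{0,i}\|_4\|U_{0,i+k}\|_4<\infty .
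\end{equation}
Thus $X_{t\Delta}X_{(t+k)\Delta}$ is a $2$-series. Both claims follow from Lemma \ref{count}.
\end{proof}

\section{Sample moments of the returns in an MMA SV model}\label{s5}

We work in the setting of \cite[Section 5]{CS}.

\begin{Assumption}\label{H}
The process $L$ is a subordinator with finite mean. The kernel $f\in L^1(\Pi)$ is non-negative and vanishes for $s<0$, and $X$ is c\`adl\`ag. The standard Brownian motion $W$ is independent of $\Lambda$.
\end{Assumption}

The returns and the integrated volatilities are
\[
Y_t=\int_{(t-1)\Delta}^{t\Delta}\sqrt{X_s}\,dW_s,\qquad V_t=\int_{(t-1)\Delta}^{t\Delta}X_s\,ds,\qquad t\in\Z .
\]
Given $\Lambda$, the $Y_t$ are independent with laws $\mathcal N(0,V_t)$. Only the law of $Y$ matters below, so we may take
\[
Y_t=\sqrt{V_t}\,\varepsilon_t,
\]
where the $\varepsilon_t$ are i.i.d.\ standard normal and independent of $\Lambda$. In this section, series are formed from the i.i.d.\ pairs $(\xi_i,\varepsilon_i)$.

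Since $\Lambda$ is pathwise a positive measure, Tonelli's theorem shows that $V_t$ is the value at time $t\Delta$ of the MMA process with kernel $\bar f(A,s)=\int_0^\Delta f(A,s-u)\,du$. By Jensen's inequality,
\[
\int_{E_j}\bar f^{\,p}\,d\Pi\le\Delta^p\int_{E_{j-1}\cup E_j}f^p\,d\Pi,\qquad p=2,4.
\]
So $\bar f$ inherits each of $(\mathrm K_2)$ and $(\mathrm K_4)$ from $f$.

\begin{Theorem}\label{sv}
Let Assumption \ref{H} and $(\mathrm K_4)$ hold. Then, for every $m\ge0$, the CLT is satisfied by
\begin{equation}\label{HY}
H_t=\big(Y_t^2,\,Y_t^4,\,Y_t^2Y_{t+1}^2,\dots,Y_t^2Y_{t+m}^2\big)'.
\end{equation}
\end{Theorem}

\begin{proof}
By the proof of Theorem \ref{mma}, $V_t$ and $V_tV_{t+k}$ are $2$-series in the $\xi_i$. Multiply their terms by $\varepsilon_t^2$ and $\varepsilon_t^2\varepsilon_{t+k}^2$, respectively. This adds at most two indices to each term. By independence, it multiplies the $L^2$ norms by a constant. So $H$ is a $4$-series.
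\end{proof}

The sample mean and autocovariances of $Y$ itself do not enter the GMM estimator, but they can be treated in the same way.

\begin{Proposition}\label{odd}
Under Assumption \ref{H}, $Y$ satisfies the CLT with $\Xi_Y=\Var Y_1$. If also $(\mathrm K_2)$ holds, then $(Y_t^2,Y_tY_{t+1},\dots,Y_tY_{t+m})'$ satisfies the CLT.
\end{Proposition}

\begin{proof}
By martingale convergence along a subsequence, any square integrable function of $(\xi_i)$ is a sum, absolutely convergent in $L^2$, of functions of finitely many $\xi_i$. Expand $\sqrt{V_0}$ in this way, shift by $t$ and multiply by $\varepsilon_t$. The resulting terms are uncorrelated at every lag $l\ne0$. Hence $\rho(n,n')\le\|Z_0^n\|_2\|Z_0^{n'}\|_2$, and Lemma \ref{approx} gives the first claim.

For the second, treat $\sqrt{V_tV_{t+k}}\,\varepsilon_t\varepsilon_{t+k}$, $k\ge1$, in the same way, and write $V_t\varepsilon_t^2$ as a $2$-series. The variables $\varepsilon_t\varepsilon_{t+k}$ with $t\in\Z$ and $k\ge1$ are centred, mutually orthogonal and orthogonal to every $\varepsilon_s^2$. A term containing one of them is therefore uncorrelated with every term at every lag $l\neq0$. Thus $\rho(n,n')\le4\|Z_0^n\|_2\|Z_0^{n'}\|_2$ for all pairs, and Lemma \ref{approx} applies again.
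\end{proof}

\section{GMM estimators of the supOU process and the supOU SV model}\label{s6}

Let $X$ be the supOU process \eqref{supou}, with $\pi$ as in Lemma \ref{gamma}. Put $\mu=\E L_1$ and $\sigma^2=\Var L_1$. The parameter is
\[
\theta=(\mu,\sigma^2,\alpha_\pi,B)\in\mathcal O:=\R\times(0,\infty)\times(1,\infty)\times(-\infty,0).
\]
Fix $m\ge2$. We treat both models together. For the supOU process, $H$ is given by \eqref{HX}. For the SV model, Assumption \ref{H} is in force and $H$ is given by \eqref{HY}.

\subsection{Moment functions and identifiability}

We have $\E X_0=c:=-\mu/(B(\alpha_\pi-1))$. Polarising \eqref{mom} gives
\[
\Cov(X_0,X_s)=\sigma^2\int\frac{e^{A|s|}}{2|A|}\,\pi(dA)=\int_0^\infty e^{-x|s|}w(x)\,dx,\qquad
w(x)=\frac{\sigma^2x^{\alpha_\pi-2}e^{x/B}}{2\Gamma(\alpha_\pi)|B|^{\alpha_\pi}} .
\]
Let $D_k$ denote $\Cov(X_0,X_{k\Delta})$ in the first model and $\Cov(V_0,V_k)$ in the second. Then $D_k=\int_0^\infty\psi_kw\,dx$, where respectively
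\[
\psi_k(x)=e^{-k\Delta x}\qquad\text{and}\qquad\psi_k(x)=\int_0^\Delta\!\!\int_0^\Delta e^{-x|k\Delta+u-v|}\,du\,dv .
\]
The expectation $M(\theta)$ of $H_0$ is respectively
\[
(c,\,c^2+D_0,\dots,c^2+D_m)'\quad\text{and}\quad
\big(\Delta c,\,3(\Delta^2c^2+D_0),\,\Delta^2c^2+D_1,\dots,\Delta^2c^2+D_m\big)'.
\]
The moment functions of \cite{STW,CS} are $H_t-M(\theta)$. As the $\psi_k$ are bounded, we may differentiate under the integral, and $M$ is smooth on $\mathcal O$.

For the supOU process, injectivity of $M$ is due to \cite{STW}. The next proof covers both models and the rank. It uses the classical sign change argument for Chebyshev systems \cite{KS}.

\begin{Proposition}\label{ident}
In both models, $M$ is injective on $\mathcal O$ and its Jacobian $DM$ has rank $4$ everywhere.
\end{Proposition}

\begin{proof}
For $v\in\R^3$ put $\ell_v(x)=v_1+v_2\log x+v_3x$. Then $w=e^{\ell_\lambda}$ for a unique $\lambda\in\R^3$, and $\theta\mapsto(c,\lambda)$ is a smooth change of coordinates. The first four entries of $M$ are the image of $(c,D_0,D_1,D_2)$ under a diffeomorphism of $\R^4$. It therefore suffices to show that $\lambda\mapsto(D_0,D_1,D_2)$ is injective and has an injective derivative. If either property fails, then for some $v\ne0$
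\begin{equation}\label{orth}
\int_0^\infty\psi_kh\,dx=0\quad(k=0,1,2),\qquad\text{where}\quad h=e^{\ell_{\lambda+v}}-e^{\ell_\lambda}\ \text{ or }\ h=\ell_ve^{\ell_\lambda}.
\end{equation}
In both cases $h$ has the sign of $\ell_v$, which has at most two zeros by Rolle's theorem.

Put $z=e^{-\Delta x}\in(0,1)$. In the SV model, integration gives $\psi_0=2(z-1-\log z)/x^2$, $\psi_1=(1-z)^2/x^2$ and $\psi_2=z\psi_1$. So in both models $\psi_1>0$ and $(\psi_0,\psi_1,\psi_2)=\psi_1\cdot(\chi(z),1,z)$, where respectively
\[
\chi(z)=\frac1z\qquad\text{and}\qquad\chi(z)=2\sum_{n\ge0}\frac{(1-z)^n}{n+2}.
\]
Both functions are strictly convex. Regard $h$ as a function of $z$. If it does not change sign, let $g=1$. If it changes sign only at $z_1$, let $g=z-z_1$. If it changes sign at $z_1$ and $z_2$, let $g$ be $\chi$ minus its secant through these two points. In each case $\psi_1gh$ has a fixed strict sign outside a finite set. But $\psi_1g$ is a linear combination of $\psi_0,\psi_1,\psi_2$, which contradicts \eqref{orth}.
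\end{proof}

\subsection{Asymptotic normality}

\begin{Assumption}\label{G}
The parameter space $\Theta\subset\mathcal O$ is compact and contains the true parameter $\theta_0$ in its interior. The weight matrices $Q_N$ are symmetric and positive definite, and converge in probability to a constant positive definite matrix $Q$.
\end{Assumption}

Put $\bar H_N=(N-m)^{-1}\sum_{t=1}^{N-m}H_t$ and $|y|_N=(y'Q_Ny)^{1/2}$. The GMM estimator $\hat\theta_N$ is a measurable minimiser of $|\bar H_N-M(\theta)|_N$ over $\Theta$.

\begin{Theorem}\label{main}
Consider the supOU process or the supOU SV model. Suppose that $\int x^4\,\nu(dx)<\infty$ and that the true shape parameter satisfies $\alpha_\pi>2$. Then $\Xi_H=\sum_{l\in\Z}\Cov(H_0,H_l)$ converges absolutely and
\begin{equation}\label{momclt}
\sqrt N\big(\bar H_N-M(\theta_0)\big)\xrightarrow{d}\mathcal N(0,\Xi_H).
\end{equation}
If Assumption \ref{G} holds, then, with $G=DM(\theta_0)$ and $P=(G'QG)^{-1}G'Q$,
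\[
\sqrt N(\hat\theta_N-\theta_0)\xrightarrow{d}\mathcal N(0,P\,\Xi_HP').
\]
\end{Theorem}

\begin{proof}
The first assertion follows from Lemma \ref{gamma} and Theorem \ref{mma} or \ref{sv}. The rest is the standard GMM argument, cf.\ \cite{Ha}. Put $e_N=\bar H_N-M(\theta_0)$. By minimality,
\[
|M(\hat\theta_N)-M(\theta_0)|_N\le2|e_N|_N\xrightarrow{p}0.
\]
As $M$ is continuous and injective on the compact set $\Theta$, it follows that $\hat\theta_N\xrightarrow{p}\theta_0$. So, with probability tending to one, $\hat\theta_N$ lies in an open ball around $\theta_0$ contained in $\Theta$. On this event the first order condition reads
\[
DM(\hat\theta_N)'Q_N\big(e_N-G_N(\hat\theta_N-\theta_0)\big)=0,\qquad
G_N=\int_0^1DM\big(\theta_0+u(\hat\theta_N-\theta_0)\big)\,du .
\]
Both $DM(\hat\theta_N)$ and $G_N$ tend to $G$ in probability, and $G'QG$ is invertible by Proposition \ref{ident}. Hence $\sqrt N(\hat\theta_N-\theta_0)=P\sqrt N e_N+o_p(1)$, and \eqref{momclt} completes the proof.
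\end{proof}

\begin{Remark}
Theorem \ref{main} contains Theorems 6.1--6.4 and Corollary 6.1 of \cite{CS}, with the same covariance matrices. Assumption 6.2 of \cite{CS} asks that $\Theta$ be large enough to include $\theta_0$, and this must be read as saying that $\theta_0$ is interior. If $\theta_0$ lies on a face of a box $\Theta$, then $\hat\theta_N-\theta_0$ stays in a half-space, and no non-degenerate normal limit is possible. For $\alpha_\pi\le2$, the first entry of the series $\Xi_H$ diverges in both models.
\end{Remark}

\section{Sample moments under weak dependence conditions}\label{s7}

For general kernels, the hypotheses of \cite{CS} are phrased through the inequality
\begin{equation}\label{wd}
\big|\Cov\big(F(X_{i_1},\dots,X_{i_u}),G(X_{j_1},\dots,X_{j_v})\big)\big|
\le\big(\kappa u\Lip(F)\|G\|_\infty+v\Lip(G)\|F\|_\infty\big)\,\omega(r).
\end{equation}
Here $i_1\le\dots\le i_u\le i_u+r\le j_1\le\dots\le j_v$, and $F,G$ are bounded and Lipschitz for the $\ell^1$ distance. An $\eta$-weakly dependent process satisfies \eqref{wd} with $\kappa=1$, and a $\theta$-weakly dependent process satisfies it with $\kappa=0$. In each case $\omega$ is a constant multiple of the coefficient sequence. The theorems of \cite{CS} assume $\omega(r)=O(r^{-\alpha})$, along with moment conditions which imply
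\begin{equation}\label{pmom}
\int f\Sigma_Lf'\,d\Pi<\infty,\qquad\iint|fx|^p\,\nu(dx)\,d\Pi<\infty
\end{equation}
for $p=2+\delta$ or $p=4+\delta$. (Their Theorem 5.1 uses fewer moments, and is contained in Proposition \ref{odd}.) Throughout this section, $C$ denotes a constant that may change from line to line.

\subsection{Coefficients given by the kernel}

Let $X^{(r)}$ be the MMA process with kernel $f1_{\{|s|<r\}}$. Replacing $X$ by $X^{(r/2)}$ makes $F$ and $G$ independent, so \eqref{wd} holds with $\kappa=1$ and $\omega(r)=2\E|X_0-X_0^{(r/2)}|$. For a causal kernel it suffices to replace $X$ by $X^{(r)}$ in $G$, which gives $\kappa=0$ and $\omega(r)=2\E|X_0-X_0^{(r)}|$. This is the argument of \cite[Section 3]{CS}. The explicit coefficients listed there are upper bounds for these expectations. They are at least $T_2(r)^{1/2}$ or, in the finite variation case where $\Sigma=0$, at least $T_1(r)$. Here
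\[
T_2(r)=\int_{\{|s|\ge r\}}f\Sigma_Lf'\,d\Pi,\qquad T_1(r)=\int_{\{|s|\ge r\}}\int|fx|\,\nu(dx)\,d\Pi .
\]

\begin{Lemma}\label{tails}
Assume \eqref{pmom}.
\begin{enumerate}
\item[(i)] Let $T_2(r)^{1/2}=O(r^{-\alpha})$. Then $(\mathrm K_2)$ holds if $\alpha>\frac12$, and $(\mathrm K_4)$ holds if $p=4+\delta$ and $\alpha>\frac12+\frac1\delta$.
\item[(ii)] Let $\Sigma=0$ and $T_1(r)=O(r^{-\alpha})$. Then $(\mathrm K_2)$ holds if $p=2+\delta$ and $\alpha>1+\frac1\delta$, and $(\mathrm K_4)$ holds if $p=4+\delta$ and $\alpha>1+\frac3\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $i\in\{1,2\}$ and $k\in\{2,4\}$ with $k<p$, H\"older's inequality gives
\[
\int_{\{|s|\ge r\}}\int|fx|^k\,\nu(dx)\,d\Pi\le C\,T_i(r)^{(p-k)/(p-i)}.
\]
The stated bounds on $\alpha$ therefore make $\sum_{|j|\ge n}a_j^2$, and where needed $\sum_{|j|\ge n}b_j^2$, of order $O(n^{-\beta})$ for some $\beta>1$. By the Cauchy--Schwarz inequality, the sum of the $a_j$ or $b_j$ over $2^n\le|j|<2^{n+1}$ is then $O(2^{n(1-\beta)/2})$. Each single term is finite by \eqref{pmom}.
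\end{proof}

Corollaries 5.1 and 5.2 of \cite{CS} use the finite variation coefficients, with $\alpha>2(1+\frac1\delta)^2$ and $\alpha>2(1+\frac1\delta)(1+\frac3\delta)$, respectively. They follow from (ii), Proposition \ref{odd} and Theorem \ref{sv}. With the explicit coefficients, Theorems 4.1 and 4.2 and Corollaries 4.1 and 4.2 of \cite{CS} follow from Lemma \ref{tails} and Theorem \ref{mma}, apart from one case in which the stated exponent is too small.

\begin{Remark}\label{counter}
The $\theta$-dependent parts of \cite[Corollaries 4.1 and 4.2]{CS} assume $\alpha>(1+\frac3\delta)\frac{1+\delta}{2+\delta}$. By (i), this suffices for the coefficients based on $T_2$. For the finite variation coefficients, the bound $1+\frac3\delta$ cannot be lowered.

To see this, let $L$ be a compensated standard Poisson process and $0<\beta<1/\delta$. Take $S=[1,\infty)$, $\pi(dA)=c_0A^{-3-4\beta}dA$ with a normalising constant $c_0$, and $f(A,s)=A^\beta1_{[0,A]}(s)$. Then $f\in L^1\cap L^{4+\delta}$ and $\E|X_0-X_0^{(r)}|\le2T_1(r)=O(r^{-1-3\beta})$. However, polarising \eqref{mom} gives, for $l\ge1$,
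\[
\Cov(X_0^2,X_l^2)\ge\int f(A,s)^2f(A,s+l)^2\,d\Pi=c_0\int_l^\infty\frac{A-l}{A^{3}}\,dA=\frac{c_0}{2l}.
\]
So the series defining the asymptotic variance diverges. Theorem \ref{main} shows that the GMM statements of \cite{CS} are unaffected.
\end{Remark}

\subsection{Arbitrary coefficients}

The results of \cite[Section 4]{CS} can also be read as allowing any sequence $\omega$ for which \eqref{wd} holds. Lemma \ref{approx} covers this reading too, when combined with truncation and Bernstein's blocks. Both are classical tools for weakly dependent sequences, cf.\ \cite{DW}.

\begin{Proposition}\label{general}
Let $(X_t)_{t\in\Z}$ be strictly stationary with $\E|X_0|^p<\infty$, and let \eqref{wd} hold with $\omega(r)=O(r^{-\alpha})$. Let $\Phi$ be a vector of polynomials of degree at most $q$, where $1\le q<p/2$. If
\[
\alpha>\max\Big\{1+\kappa,\ \frac{p-1}{p-2q}\Big\},
\]
then $H_t=\Phi(X_t,\dots,X_{t+m})$ satisfies the CLT.
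\end{Proposition}

\begin{proof}
Suppose first that $\Phi$ is bounded and Lipschitz instead of polynomial. The covariances of $H$ are then summable by \eqref{wd}. By the Cram\'er--Wold device we may take $H$ real and centred. Since $\alpha>1+\kappa$, we can choose $0<\beta_1<\beta_2<\frac12$ with $\alpha\beta_1>\frac12+\kappa(1-\beta_2)$. Put $n_i=\lfloor N^{\beta_i}\rfloor$. In $\{1,\dots,N\}$ take $K=\lfloor N/(n_1+n_2)\rfloor$ blocks of length $n_2$, separated by gaps of length $n_1$. Let $R_1,\dots,R_K$ be the sums of $H_t/\sqrt N$ over these blocks. Only $o(N)$ indices are left out, so $S_N(H)-\sum_jR_j\to0$ in $L^2$.

For fixed $y$, the variables $e^{iy(R_1+\dots+R_{j-1})}$ and $e^{iyR_j}$ are functions of at most $N+m$ and $n_2+m$ of the $X_t$, respectively. Their Lipschitz constants are $O(N^{-1/2})$, and their arguments are at distance at least $n_1-m$. Applying \eqref{wd} to real and imaginary parts and summing over $j$ gives
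\[
\big|\E e^{iy\sum_jR_j}-(\E e^{iyR_1})^K\big|\le CK\,\frac{\kappa N+n_2}{\sqrt N}\,n_1^{-\alpha}
\le C(\kappa N^{1-\beta_2}+1)N^{1/2-\alpha\beta_1}\longrightarrow0 .
\]
Moreover $\E R_1=0$, $\|R_1\|_\infty\to0$ and $K\E R_1^2\to\Xi_H$. Taylor's formula now gives $(\E e^{iyR_1})^K\to e^{-y^2\Xi_H/2}$, which settles the bounded case.

Now let $\Phi$ be polynomial. For $n\ge0$, let $\Phi_n$ be $\Phi$ with each argument projected onto $[-2^n,2^n]$, and put $\Phi_{-1}=0$. Then $H=\sum_{n\ge0}Z^n$ with $Z_t^n=(\Phi_n-\Phi_{n-1})(X_t,\dots,X_{t+m})$. The function $\Phi_n-\Phi_{n-1}$ is bounded by $C2^{nq}$ and has Lipschitz constant at most $C2^{n(q-1)}$. Markov's inequality gives $\mathbb P(Z_0^n\ne0)\le C2^{-np}$. Hence $\sum_n\|Z_0^n\|_2<\infty$ and, for $n\ge n'$,
\[
\|\Cov(Z_0^n,Z_l^{n'})\|\le C2^{n(2q-1)}\min\{2^{-n(p-1)},|l|^{-\alpha}\}.
\]
The first bound comes from $2\|Z_0^n\|_1\|Z_0^{n'}\|_\infty$. The second follows from \eqref{wd} if $|l|>2m$, and from the first bound otherwise. For $0<\epsilon\le1$ we have $\sum_l\min\{\epsilon,|l|^{-\alpha}\}\le C\epsilon^{1-1/\alpha}$. Therefore
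\[
\rho(n,n')\le C2^{-\tau\max\{n,n'\}},\qquad\tau=p-2q-\frac{p-1}{\alpha}>0 .
\]
Each partial sum of the $Z^n$ satisfies the CLT by the bounded case, so Lemma \ref{approx} applies.
\end{proof}

\begin{Remark}
An infinitely divisible law has a finite $p$-th moment if its L\'evy measure does \cite[Theorem 25.3]{Sa}. So \eqref{pmom} gives $\E|X_0|^p<\infty$. With $q=1$ and $p=2+\delta$, Proposition \ref{general} yields \cite[Theorem 4.2]{CS}. It also yields \cite[Theorem 4.1]{CS}, with $4+\frac2\delta$ lowered to $\max\{2,1+\frac1\delta\}$. With $q=2$ and $p=4+\delta$, it yields the $\eta$-dependent parts of \cite[Corollaries 4.1 and 4.2]{CS}, because $(4+\frac2\delta)\frac{3+\delta}{2+\delta}>\max\{2,1+\frac3\delta\}$. It yields their $\theta$-dependent parts with the corrected bound $1+\frac3\delta$ of Remark \ref{counter}.
\end{Remark}

\end{document}
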